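\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Lipschitz continuity of Monge-Amp\`ere potentials of totally real submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the complex Monge-Amp\`ere equation on a compact K\"ahler manifold when the right hand side is a volume form on a totally real submanifold of maximal dimension. Berman asked for the optimal regularity of the solution, which is expected to be Lipschitz. On every smooth submanifold of this kind we confirm the expectation for a set of volume forms that is open in the H\"older topology and dense in total variation. We show that Lipschitz continuity survives $\mathcal C^2$-small deformations of the submanifold. We also give an example showing that the local version of the statement is false. The case of an arbitrary volume form is left open.
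\end{abstract}
\maketitle

\section{Introduction}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$ with $\int_X\omega^n=1$. Ko\l odziej's extension \cite{Ko98} of the Calabi-Yau theorem \cite{Ya78} provides a continuous $\omega$-plurisubharmonic solution of
\begin{equation}\label{MA}
\MA(\vp):=(\omega+dd^c\vp)^n=\mu
\end{equation}
for every probability measure $\mu$ which is suitably dominated by capacity. The solution is unique up to a constant \cite{Di09b}, and we call it the {\it potential} of $\mu$. Many singular measures are allowed here. Among the thinnest natural ones are the volume forms on totally real submanifolds $S\subset X$ of real dimension $n$.

Berman asked what the optimal regularity of the potential is when $\mu$ is the normalized volume of such a submanifold. The question appears in the problem list of Dinew, Guedj and Zeriahi \cite[Section 3.3]{DGZ16}, together with the expected answer: the potential should be {\it Lipschitz}. The model case is the Clifford torus in $\C\mathbb P^n$, whose potential is $\max_j\log|z_j|-\log\|z\|$. The list also asserts, without proof, that the expectation holds for real analytic submanifolds of $\C\mathbb P^n$. We shall not use this.

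The general theory of H\"older continuous solutions \cite{Hi10,DDG14,DN14} stays far from the exponent one. For our problem the best published result that we know of is due to Vu \cite{Vu18}. It gives every H\"older exponent below $\frac2{3n(n+1)}$. Sadullaev and Zeriahi \cite{SZ16} proved that the {\it extremal function} of $S$ is Lipschitz. In their setting, however, the values of the function on $S$ are prescribed, while in \eqref{MA} these values are the main unknown.

Fix $\alpha\in(0,1)$. We call $(S,\mu)$ an {\it admissible pair} if $S\subset X$ is a compact totally real $\mathcal C^2$ submanifold of dimension $n$ without boundary, and $\mu$ is a probability measure on $S$ with positive $\mathcal C^\alpha$ density. Two pairs are close if the embeddings are close in $\mathcal C^2$ and the densities are close in $\mathcal C^\alpha$. Our first result says that the expected regularity is stable:

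\begin{theorem}\label{open}
The admissible pairs with Lipschitz potential form an open set. The potential of an admissible pair is never differentiable at a point of $S$.
\end{theorem}

This answers Berman's question for all submanifolds near the two standard ones, with no symmetry or analyticity assumption:

\begin{corollary}\label{clifford}
Let $S\subset\C\mathbb P^n$ be sufficiently $\mathcal C^2$-close to the Clifford torus or to $\R\mathbb P^n$. Then the potential of the normalized volume of $S$ is Lipschitz and is not of class $\mathcal C^1$.
\end{corollary}

Our next result puts no restriction on $X$ or on the shape of $S$. It shows that a smooth correction of arbitrarily small mass always produces the expected regularity:

\begin{theorem}\label{dense}
Let $(S,\mu)$ be an admissible pair with $S$ smooth. For every $\ep\in(0,1)$ there is a probability measure $\nu$ on $S$ with positive density such that $(1-\ep)\mu+\ep\nu$ has smooth density and Lipschitz potential.
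\end{theorem}

In particular, for every smooth $S$ the class of $\omega$ contains a nonempty open set of K\"ahler forms for which the normalized volume of $S$ has Lipschitz potential (see Remark \ref{forms}).

We stress that we do not prove that {\it every} admissible pair has Lipschitz potential, so the question is not settled in full. The openness and the density above refer to different topologies, and closedness is not obtained.

Both theorems rest on the following a priori estimate. Here $d$ is the distance on $X$ and $m_\vp(r)=\sup\{\vp(z)-\vp(z'):d(z,z')\leq r\}$.

\begin{theorem}\label{onescale}
Every admissible pair has a neighborhood $\mathcal U$ with the following property. For each $L\geq1$ there are $r_0>0$ and $\Lambda<\infty$ such that, if the potential $\vp$ of a pair in $\mathcal U$ satisfies $m_\vp(r)\leq Lr$ for a single $r\in(0,r_0]$, then $\vp$ is $\Lambda$-Lipschitz.
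\end{theorem}

The difficulty is that the equation is totally degenerate off $S$, and in general no holomorphic vector fields are tangent to $S$. As in Caffarelli's perturbation method \cite{Caf89}, we compare $\vp$ on small balls with solutions of a flat equation. The flat equation has no interior Lipschitz estimate of its own (Example \ref{local}). We show that a Lipschitz bound at the larger scales yields holomorphic peak functions. These serve as barriers in an estimate for the second differences along $S$, which in turn carries the Lipschitz bound to the next scale.

\section{Preliminaries}

We write $z=x+iy\in\C^n$, $B_r=\{|z|<r\}$, and $\lambda$ for the Lebesgue measure of $\R^n\subset\C^n$. The norm $\|\cdot\|_{\Lip}$ is the sum of the supremum norm and the Lipschitz constant. We abbreviate plurisubharmonic to psh.

\medskip
{\bf Monge-Amp\`ere measures.} Our general reference is \cite{GZ17}. Besides the comparison principle and the Chern-Levine-Nirenberg inequalities we need the following facts about bounded psh or $\omega$-psh functions.

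\begin{enumerate}
\item[(F1)] If $v\leq w$, then $\MA(v)\leq\MA(w)$ on the set $\{v=w\}$. If $v\leq w$ almost everywhere with respect to $\MA(w)$, then $v\leq w$ on $X$.
\item[(F2)] (\cite{Di09a}) If $\nu$ vanishes on pluripolar sets, $(dd^cu_j)^n\geq f_j\nu$ and $t_j\geq0$, then
$$\Big(dd^c\sum t_ju_j\Big)^n\geq\Big(\sum t_jf_j^{1/n}\Big)^n\nu.$$
\item[(F3)] (\cite{Xi96}) If $u,v,w$ are psh in a ball, $v\leq u$ on its boundary and $0\leq w\leq1$, then
$$\frac1{n!^2}\int_{\{v>u\}}(v-u)^n(dd^cw)^n\leq\int_{\{v>u\}}(1-w)\big((dd^cu)^n-(dd^cv)^n\big).$$
\item[(F4)] (\cite{Ko98,EGZ09}) Suppose that $\nu(E)\leq A\Capa(E)^2$ for all Borel subsets of a ball. Then the Dirichlet problem $(dd^cu)^n=\nu$ with continuous boundary values has a continuous psh solution. For psh $v$ with $v\leq u$ on the boundary and for $s>0$,
$$\sup(v-u)\leq s+C\,\nu(\{v-u>s\})^{1/(2n)}.$$
The same holds for probability measures and $\omega$-psh functions on $X$, and there the oscillation of $u$ is bounded in terms of $A$. The constant $C$ depends only on the ambient space, on $A$ and on the oscillation of $v$.
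\end{enumerate}

\medskip
{\bf Dominated measures.}
\begin{definition}
A positive measure $\nu$ on $B_3$ is $A$-dominated if $\nu\leq(dd^c\psi)^n$ for a psh function $\psi$ on $B_3$ with $\|\psi\|_{\Lip}\leq A$.
\end{definition}

Let $\rho_1,\dots,\rho_n$ be $\mathcal C^2$ defining functions of a totally real submanifold, and let $q$ be a $\mathcal C^2$ function such that all $q\pm\rho_k$ are psh. Then
$$dd^c\Big(\sqrt{\rho_k^2+\ep^2}+q\Big)\geq\frac{\ep^2}{(\rho_k^2+\ep^2)^{3/2}}\,d\rho_k\wedge d^c\rho_k.$$
Multiplying these inequalities and letting $\ep\to0$ we obtain
\begin{equation}\label{sub}
\Big(dd^c\sum_k(|\rho_k|+q)\Big)^n\geq c_n\frac{|\det(\partial\rho_k/\partial z_l)|^2}{|d\rho_1\wedge\dots\wedge d\rho_n|}\,\mathcal H^n|_{\{\rho=0\}}.
\end{equation}
Thus in local charts the measure of an admissible pair is $A$-dominated, with the same $A$ for all nearby pairs.

The next lemma is essentially due to Dinh, Nguyen and Sibony \cite{DNS10,DN14}. We include the argument because the uniformity of the constants matters.

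\begin{lemma}\label{integr}
Let $\nu$ be $A$-dominated and let $r<r'\leq3$. If $v,v'$ are psh on $B_{r'}$ and $|v|,|v'|\leq1$, then
$$\int_{B_r}|v-v'|\,d\nu\leq C\|v-v'\|_{L^1(B_{r'})}^{2^{-n}}.$$
Moreover $\nu(E)\leq C\Capa(E,B_3)^2$ for Borel sets $E\subset B_2$. The constants depend only on $n,A,r,r'$.
\end{lemma}
\begin{proof}
Passing through $\max(v,v')$ and regularizing, we may assume that $v,v'$ are smooth and $g=v-v'\geq0$. Choose cut-off functions $\chi_0,\dots,\chi_n$ in $B_{r'}$ with $\chi_j=1$ on the support of $\chi_{j+1}$ and $\chi_n=1$ on $B_r$. Put
$$I_j=\int\chi_jg\,(dd^c\psi)^j\wedge(dd^c|z|^2)^{n-j},\qquad T=(dd^c\psi)^j\wedge(dd^c|z|^2)^{n-j-1}.$$
The mollification $\psi_\delta$ satisfies $|\psi-\psi_\delta|\leq C\delta$ and $dd^c\psi_\delta\leq C\delta^{-1}dd^c|z|^2$. The mass of $dd^c(\chi_{j+1}g)\wedge T$ is bounded by the Chern-Levine-Nirenberg inequalities. Hence
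$$I_{j+1}=\int\chi_{j+1}g\,dd^c\psi_\delta\wedge T+\int(\psi-\psi_\delta)\,dd^c(\chi_{j+1}g)\wedge T\leq C\delta^{-1}I_j+C\delta.$$
So $I_{j+1}\leq CI_j^{1/2}$, which gives the first claim.

Let $E\subset B_2$ be compact and nonpluripolar. Let $V_E^*$ be its global extremal function, $M=\sup_{B_3}V_E^*$ and $v=V_E^*/M-1$. The first claim, applied to $\max(v,-1/2)$ and $v$, and the uniform exponential integrability of the Lelong class give
$$\nu(E)\leq C\,\mathrm{Vol}\big(B_3\cap\{V_E^*-M<-M/2\}\big)^{2^{-n}}\leq Ce^{-cM}.$$
It remains to use the inequality $M\geq c\Capa(E,B_3)^{-1/n}$ of \cite{AT84}.
\end{proof}

{\bf Envelopes.} For a function $g$ on $X$ let $P(g)$ be its largest $\omega$-psh minorant. If $g$ is Lipschitz, then so is $P(g)$, with a constant bounded in terms of $(X,\omega)$ and the Lipschitz constant of $g$ \cite{DR16}. For $g\in\mathcal C(S)$ we put
$$P_Sg=\sup\{v:\ v\text{ is $\omega$-psh},\ v\leq g\text{ on }S\}.$$
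Clearly $|P_Sg-P_Sg'|\leq\sup_S|g-g'|$. The second part of the next lemma is a weighted form of the theorem of \cite{SZ16}.

\begin{lemma}\label{env}
{\rm(i)} Let $\vp$ be a continuous $\omega$-psh function with $\MA(\vp)$ carried by $S$, and let $\rho>0$. If $\vp(z)\leq\vp(a)+L(d(z,a)+\rho)$ for all $a\in S$ and $z\in X$, then $m_\vp(\rho)\leq\Gamma(L)\rho$, where $\Gamma(L)$ depends only on $L$ and $(X,\omega)$.

{\rm(ii)} If $S$ and $g$ are smooth, then $P_Sg$ is Lipschitz and $\MA(P_Sg)$ is carried by $S$.
\end{lemma}
\begin{proof}
(i) Put $\hat g(z)=\min_{a\in S}(\vp(a)+Ld(z,a))$. By assumption $\vp-L\rho\leq P(\hat g)$. On the other hand $P(\hat g)\leq\vp$ on $S$, hence everywhere by (F1). The claim follows from the Lipschitz bound for $P(\hat g)$.

(ii) Extend $g$ smoothly to $X$, write $\delta=d(\cdot,S)$ and consider $\Psi=g+M(\delta-\delta^{3/2})$ in a tube $\{\delta\leq\delta_0\}$. Let $z\notin S$ be a point of the tube, $a$ its nearest point on $S$, and $N$ the corresponding unit normal at $a$. As $S$ is totally real of dimension $n$, there is a unit vector $e\in T_aS$ such that the normal component of $Je$ equals $\tau N$ with $\tau\geq c>0$. Transport $e$ parallelly to $z$. Up to a bounded term, the Hessian of $\delta$ is $\delta^{-1}$ times the projection onto the normal directions orthogonal to $N$. So the Levi form of $\delta-\delta^{3/2}$ in the direction $e$ is at most $C-c\,\delta^{-1/2}$.

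Take $\delta_0$ small and then $M$ large. Then $\omega+dd^c\Psi$ is negative in the direction $e$, and for $\omega$-psh $v$ the difference $v-\Psi$ has no local maximum in $\{0<\delta<\delta_0\}$. Since $S$ is not pluripolar, the functions $v$ in the definition of $P_Sg$ are uniformly bounded above, so for large $M$ they lie below $\Psi$ on $\{\delta=\delta_0\}$. Hence they lie below $\Psi$ in the tube. Consequently they lie below $\hat g=\min_{a\in S}(g(a)+Cd(\cdot,a))$ on $X$, and $P_Sg=P(\hat g)$ is Lipschitz. The last assertion follows by the usual balayage.
\end{proof}

\section{A local stability estimate}

We shall have to move a measure to a nearby submanifold, and also to redistribute it inside small cubes. Both operations are large in total variation but small in a weak norm. This is enough for the potential.

\begin{proposition}\label{stab}
There is $\kappa=\kappa(n)\in(0,1)$ with the following property. Let $\nu,\nu'$ be $A$-dominated and let $0<\ep<1$. Assume that $\nu'-\nu$ is supported in $\overline B_{3/2}$ and
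$$\Big|\int\xi\,d(\nu'-\nu)\Big|\leq\ep\|\xi\|_{\Lip}\quad\text{for all Lipschitz }\xi.$$
Let $u\in\mathcal C(\overline B_2)$ be psh, with $|u|\leq A$ and $(dd^cu)^n=\nu$. Then there is a psh function $u'\in\mathcal C(\overline B_2)$ with $(dd^cu')^n=\nu'$ and $|u-u'|\leq C(n,A)\ep^\kappa$.
\end{proposition}
\begin{proof}
By Lemma \ref{integr} and (F4) there is a continuous solution $u'$ with the boundary values of $u$. Choose a psh function $0\leq w\leq1$ with $\|w\|_{\Lip}\leq C$ and $\nu+\nu'\leq C(dd^cw)^n$. The comparison principle gives $|u'|\leq C$, so we may assume that $\ep$ is small. Apply (F3) to $u'+s$ and $u$, and integrate over $s>0$. This yields
$$\int(u-u')_+^{n+1}d\nu'\leq C\int(1-w)\big(\max(u,u')-u'\big)\,d(\nu'-\nu).$$
On the right hand side replace the bounded psh functions $\max(u,u')$ and $u'$ by their mollifications at scale $\delta$. They change by $O(\delta)$ in $L^1(B_{7/4})$, so by Lemma \ref{integr} the integral changes by $O(\delta^{2^{-n}})$. The new integral is $O(\ep/\delta)$. With $\delta=\ep^{1/2}$ we obtain
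$$\nu'(\{u-u'>s\})\leq Cs^{-n-1}\ep^{2^{-n-1}}.$$
Now (F4), with $s$ a small power of $\ep$, gives $u-u'\leq C\ep^\kappa$. The roles of $u$ and $u'$ can be exchanged.
\end{proof}

\section{Flat case}

In this section we consider continuous psh functions satisfying
\begin{equation}\label{flat}
(dd^cu)^n=\lambda,\qquad|u(z)-u(z')|\leq L(|z-z'|+h).
\end{equation}
Thus $u$ is Lipschitz above the scale $h$. All constants in this section depend only on $n$ and $L\geq1$.

We start with a peak function at one scale. The use of H\"ormander's estimate with a weight that is strictly psh only near one point is as in \cite{GHH17}.

\begin{lemma}\label{peak}
There are $\theta\in(0,1)$, $A\geq1$ and $K\geq6$ with the following property. If $u$ satisfies \eqref{flat} on $B_{K+4}$ with $h\leq\theta$, then there are $R\in(1,K)$ and a psh function $b$ on $B_K$, with $e^b$ continuous, such that
$$b\leq u\ \text{ on }B_K,\qquad b\geq u-A\ \text{ on }B_\theta,\qquad b\leq u-3A\ \text{ on }\partial B_R.$$
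\end{lemma}
\begin{proof}
We may assume that $u(0)=0$. Let $\chi$ be a smooth probability density which is positive exactly on $B_2$. Then $|u*\chi-u|\leq3L$. We claim that if $\theta$ is small, then $dd^c(u*\chi)\geq c\,dd^c|z|^2$ on $B_1$ for some $c>0$. Otherwise we could extract a uniform limit $u_\infty$ on $B_4$ with $(dd^cu_\infty)^n=\lambda$, such that the Levi form of $u_\infty*\chi$ vanishes in some direction at a point of $\overline B_1$. Then the Levi form of $u_\infty$ vanishes in this fixed direction on all of $B_1$. This forces $(dd^cu_\infty)^n=0$ there, a contradiction.

Let $\vartheta$ be a cut-off function in $B_1$ which equals $1$ on $B_{1/2}$. For a large constant $k$ the weight
$$\Phi=k\,u*\chi+2n\vartheta\log|z|$$
is psh on $B_{K+1}$, and $dd^c\Phi\geq dd^c|z|^2$ on $B_1$. By H\"ormander's estimate \cite{Ho65} there is $w$ with $\bar\partial w=\bar\partial\vartheta$ and $\int|w|^2e^{-\Phi}\leq C$. The holomorphic function $F=\vartheta-w$ satisfies
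$$F(0)=1,\qquad\int_{B_{K+1}}|F|^2e^{-ku}\leq C,$$
and $C$ does not depend on $K$.

By \eqref{flat} and the mean value inequality, the value of $|F|^2e^{-ku}$ at a point is bounded by a constant times its integral over the unit ball around that point. So $|F|^2e^{-ku}\leq C_1$ on $B_K$. Comparing the disjoint shells $\{R-1<|z|<R+1\}$ for even $R<K$, we find an $R$ such that $|F|^2e^{-ku}\leq C/K$ on $\partial B_R$. By the Cauchy estimates $|F|\geq1/2$ on $B_\theta$ after decreasing $\theta$. Thus $b=k^{-1}\log(|F|^2/C_1)$ has the first two properties, with $\theta$ and $A$ independent of $K$. The third one holds for $K$ large.
\end{proof}

Gluing these functions over many scales gives a gain of a power.

\begin{corollary}\label{barrier}
There is $\tau\in(0,1)$ with the following property. Let $u$ satisfy \eqref{flat} on $B_1$, and let $h/\theta\leq t\leq1/(K+4)$. Then there are a ball $D\Subset B_1$ centered at $0$ and a psh function $b\in\mathcal C(\overline D)$ such that
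$$b\leq u,\qquad b=u-t\ \text{ on }\partial D,\qquad b(0)\geq u(0)-Ct^{1+\tau}.$$
\end{corollary}
\begin{proof}
Put $r_j=t(K/\theta)^j$, and let $J$ be the last index with $(K+4)r_J\leq1$. Lemma \ref{peak} applies to $u_j(z)=u(r_jz)/r_j$ for $0\leq j\leq J$ and gives $b_j$ and $R_j$. Set
$$q_j(z)=A^{-1}(u_j-b_j)(z/r_j),\qquad D_j=B_{R_jr_j}.$$
Then $q_j\geq0$, $q_j(0)\leq1$ and $q_j\geq3$ on $\partial D_j$, while $q_{j+1}\leq1$ on $B_{Kr_j}\Supset D_j$. For $0\leq s\leq t$ the function $u-sq_j$ is a convex combination of two psh functions. On $D=D_J$ define
$$b(z)=\max\Big(u(z)-t,\ \max_{j:\,z\in D_j}\big(u(z)-2^{j-J}t\,q_j(z)\big)\Big).$$
Near $\partial D_j$ the $j$-th term is smaller than the next one if $j<J$, and smaller than $u-t$ if $j=J$. Hence $b$ is continuous, psh and equal to $u-t$ near $\partial D$. Finally $u(0)-b(0)\leq2^{-J}t\leq Ct^{1+\tau}$ for $\tau=\log2/\log(K/\theta)$.
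\end{proof}

The next proposition is the main step. As in \cite{BT76}, we use that the mean of two translates of $u$ is a subsolution.

\begin{proposition}\label{second}
There is $\gamma\in(0,1)$ such that, if $u$ satisfies \eqref{flat} on $\overline B_2$ with $h$ small, then
$$u(e)+u(-e)-2u(0)\leq Ch^{1+\gamma}\quad\text{for all }e\in\R^n,\ |e|\leq h.$$
\end{proposition}
\begin{proof}
Assume that $u(0)=0$ and put $\bar u=\frac12(u(\cdot+e)+u(\cdot-e))$. Then $|\bar u-u|\leq2Lh$, and $(dd^c\bar u)^n\geq\lambda$ by (F2). Let $\sigma=\kappa/6$ and
$$G=\{x\in\R^n\cap B_{3/2}:\ \bar u(x)-u(x)\leq h^{1+\sigma}\}.$$

We first show that $G$ is spread evenly. Cover $\R^n\cap B_1$ by cubes $Q\subset B_{3/2}$ of a grid of side $h^{1/2}$. With $H=u(\cdot+e)-u$ we have $2(\bar u-u)=H-H(\cdot-e)$ and $|H|\leq2Lh$. The symmetric difference of $Q$ and $Q-e$ has measure at most $Ch^{1/2}\lambda(Q)$. So the mean of $\bar u-u$ over $Q$ is at most $Ch^{3/2}\leq\frac12h^{1+\sigma}$. Since $\bar u-u\geq-2Lh$, it follows that
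$$\lambda(G\cap Q)\geq\delta\lambda(Q),\qquad\delta:=\frac{h^\sigma}{6L}.$$

Next we move mass away from $G$. In each cube choose $G_Q\subset G\cap Q$ of measure $\delta\lambda(Q)$. Let $\nu'$ be equal to $0$ on $G_Q$, to $(1-\delta)^{-1}\lambda$ on $Q\setminus G_Q$, and to $\lambda$ outside the cubes. Every cube keeps its mass, so Proposition \ref{stab} applies with $\ep=Ch^{1/2}$. It gives a continuous psh function $v$ with
$$|v-u|\leq Ch^{3\sigma},\qquad(dd^cv)^n\geq(1+\delta)\lambda\ \text{ on }B_1\setminus G.$$

Take $b$ and $D$ from Corollary \ref{barrier} with $t=h^\sigma$, and set
$$w=(1-s-s')\bar u+sv+s'b,\qquad s'=\frac{2Lh}t,\qquad s=\frac{2ns'}\delta=24nL^2h^{1-2\sigma}.$$
For small $h$ we have $s+s'\leq1/2$. As $(1+\delta)^{1/n}\geq1+\frac\delta{2n}$, (F2) gives $(dd^cw)^n\geq\lambda$ on $D\setminus G$. Put
$$M=h^{1+\sigma}+s\sup|v-u|\leq Ch^{1+\sigma}.$$
Then $w\leq u+M$ on $G\cap D$. The same inequality holds on $\partial D$, because $s't=2Lh$. The open set $\{w>u+M\}$ does not meet $G$, so it is empty by the comparison principle. Evaluating at the origin we get
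$$(1-s-s')\big(\bar u(0)-u(0)\big)\leq2M+Cs't^{1+\tau}\leq Ch^{1+\sigma\tau}.$$
This is the claim with $\gamma=\sigma\tau$.
\end{proof}

\section{General case}

Let $(S,\mu)$ be admissible, with potential $\vp$. Around each $a\in S$ choose holomorphic coordinates centered at $a$ in which
$$S=\{y=g(x)\},\qquad g(0)=0,\qquad dg(0)=0,$$
and $\mu$ is the image of $(1+O(|x|^\alpha))\,dx$ under $x\mapsto x+ig(x)$. They are obtained from a fixed finite atlas by bounded affine changes with bounded inverses. Let $p$ be a local potential of $\omega$ with $p(0)=0$, and put
$$u=\vp+p-\vp(a),\qquad u_R(z)=u(Rz)/R,\qquad\nu_R=(dd^cu_R)^n.$$
For small $R$ the measure $\nu_R$ is $C$-dominated by \eqref{sub}, and
\begin{equation}\label{close}
\Big|\int\xi\,d(\nu_R-\lambda)\Big|\leq CR^\alpha\|\xi\|_{\Lip}\quad\text{for }\xi\text{ supported in }B_2.
\end{equation}
All these bounds are uniform in $a$ and hold for all pairs in a neighborhood $\mathcal U$ of the given one.

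\begin{proof}[Proof of Theorem \ref{onescale}]
Suppose that $m_\vp(r)\leq Lr$, and also that $m_\vp(\rho)\leq L'\rho$ for some $\rho\leq r$ and $L'\geq L$. We shall show that
\begin{equation}\label{improve}
m_\vp(\rho)\leq\Lambda\rho
\end{equation}
with $\Lambda=\Lambda(L)\geq L$ {\it independent of} $L'$, provided that $r\leq r_0(L')$. This suffices. Indeed, take $L'=2\Lambda$. Then \eqref{improve} gives $m_\vp(\rho/2)\leq L'\rho/2$, so by induction \eqref{improve} holds for all $\rho=2^{-j}r$. Hence $\vp$ is $\Lambda$-Lipschitz.

Below $C$ denotes constants depending only on $(X,\omega)$ and $\mathcal U$, while $C'$ and $\gamma'$ may also depend on $L'$. Fix $a\in S$. Since $m_\vp$ is subadditive, we have
$$|u(z)-u(z')|\leq C'(|z-z'|+\rho),\qquad|u|\leq CLr\ \text{ on }B_{2r}.$$

{\it Step 1.} We claim that for $\rho\leq s\leq r$ and $x,e\in\R^n$ with $|x|,|e|\leq s$,
\begin{equation}\label{diff}
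u(x+e)+u(x-e)-2u(x)\leq C's^{1+\gamma'}.
\end{equation}
Define $R$ and $h$ by $h=R^{\alpha\kappa/2}$ and $Rh=s$. Both are small if $r_0$ is. Let $\vartheta$ be a cut-off function in $B_{3/2}$ which equals $1$ on $B_1$. By \eqref{close}, Proposition \ref{stab} applies to $u_R$ and $\nu'=\vartheta\lambda+(1-\vartheta)\nu_R$. It gives $\tilde u$ with $|\tilde u-u_R|\leq C'h^2$. As $\rho/R\leq h$, the function $\tilde u$ satisfies \eqref{flat} on $B_1$ with $C'$ in place of $L$. Apply Proposition \ref{second} to $4\tilde u(x/R+z/4)$, with $4h$ in place of $h$. The left hand side of \eqref{diff} is then at most $C'Rh^{1+\gamma}=C'sh^\gamma$. Since $h$ is a fixed positive power of $s$, the claim follows.

We now decrease $r_0$ so that, with the constants of \eqref{diff},
$$C'\sum_{j\geq0}(2^{-j}r_0)^{\gamma'}\leq1\qquad\text{and}\qquad C'r_0^{\gamma'}\leq\gamma'.$$

{\it Step 2.} Let $z=x+iy\in B_r$ and $s=\max(|z|,\rho)$. We claim that $u(z)\leq CLs$. Let $J$ be the last index with $2^Js\leq r$. Since $u(0)=0$, \eqref{diff} gives
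$$2u(-2^jx)\geq u(-2^{j+1}x)-C'(2^js)^{1+\gamma'},\qquad0\leq j<J.$$
Hence $u(-x)\geq2^{-J}u(-2^Jx)-s\geq-CLs$. One more use of \eqref{diff}, centered at the origin, gives $u(x)\leq CLs$.

If $y\neq0$, put $e=y/|y|$ and consider the subharmonic function
$$v(\zeta)=u(x+\zeta e)+u(x-\bar\zeta e)-2u(x)$$
on the upper half of the disc $\{|\zeta|<r\}$. On the arc $v\leq CLr$, and the harmonic measure of the arc at $i|y|$ is at most $C|y|/r$. On the diameter $v\leq s+C'|\zeta|^{1+\gamma'}$ by \eqref{diff}, and the harmonic measure is dominated by that of the half-plane. Therefore
$$2\big(u(z)-u(x)\big)=v(i|y|)\leq CL|y|+s+C'|y|\int_0^rt^{\gamma'-1}dt\leq CLs.$$

{\it Step 3.} By Step 2, $\vp(z)\leq\vp(a)+CL(d(z,a)+\rho)$ for $z\in B_r$. For the remaining $z\in X$ the same inequality follows from $m_\vp(r)\leq Lr$. As $a\in S$ was arbitrary, Lemma \ref{env}(i) gives \eqref{improve} with $\Lambda=\max(L,\Gamma(CL))$.
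\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
Let $(S_j,\mu_j)\to(S,\mu)$, and normalize the potentials $\vp_j,\vp$ to have supremum zero. Apply \eqref{sub} and Lemma \ref{integr} in finitely many charts. The local and global capacities are comparable, so $\mu_j\leq C\Capa^2$, and the $\vp_j$ are uniformly bounded by (F4). The same lemma then gives
$$\int|\vp_j-\vp_k|\,d\mu_j\leq C\|\vp_j-\vp_k\|_{L^1(X)}^{2^{-n}}.$$
By (F4), every subsequence which converges in $L^1$ converges uniformly. Its limit solves \eqref{MA}, so it equals $\vp$. Thus $\vp_j\to\vp$ uniformly.

Suppose that $\vp$ is $L$-Lipschitz, and let $r_0$ correspond to $L+1$ in Theorem \ref{onescale}. For large $j$ we have $m_{\vp_j}(r_0)\leq(L+1)r_0$, so $\vp_j$ is Lipschitz.

Finally, if a potential were differentiable at $a\in S$, then $u_R$ would converge locally uniformly to a linear function as $R\to0$. Then $\nu_R\to0$, contrary to \eqref{close}.
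\end{proof}

\begin{proof}[Proof of Corollary \ref{clifford}]
Each of the two model submanifolds is an orbit of a compact group of holomorphic isometries. By uniqueness the potential of its volume is invariant, so we may assume that it vanishes on the submanifold. By (F1) it equals $P_S0$, which is Lipschitz by Lemma \ref{env}(ii). The volume densities of $\mathcal C^2$-close submanifolds are $\mathcal C^1$-close, so Theorem \ref{open} applies.
\end{proof}

\section{Density of Lipschitz potentials}

From now on $S$ is smooth. Choose vector fields $Z_1,\dots,Z_m$ on $S$ such that near every point of $S$ some $n$ of them are the coordinate fields of a chart. Extend them to $X$ so that they are holomorphic to infinite order along $S$ \cite{HW68}. For small $s\in\R^m$ let $\Phi_s$ be the time one map of $\sum s_kZ_k$. It preserves $S$, the form $\bar\partial\Phi_s$ vanishes to infinite order on $S$, and $\Phi_s$ is $O(|s|)$-close to the identity in every $\mathcal C^N$. We write $\Phi_s^*\nu$ for the image of a measure $\nu$ under $\Phi_s^{-1}$.

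Composition with $\Phi_s$ destroys plurisubharmonicity. A gluing in the manner of Richberg \cite{Ri68} restores it without changing the values on $S$.

\begin{lemma}\label{transport}
Let $v$ be $\omega$-psh and $\beta$-H\"older, $0<\beta\leq1$, and let $\nu=\MA(v)$ be carried by $S$. For small $s$ and $\omega'=(1+C|s|^\beta)\omega$ there is a bounded $\omega'$-psh function $v_s$ such that
$$v_s=v\circ\Phi_s\ \text{ on }S,\qquad(\omega'+dd^cv_s)^n\geq\Phi_s^*\nu.$$
The constant $C$ does not depend on $s$.
\end{lemma}
\begin{proof}
Put $k=2n+2$ and fix an integer $N\geq k/\beta$. For $a\in S$ let $\Psi_a$ be the Taylor polynomial of degree $N$ of $\Phi_s$ at $a$, taken in a chart of a fixed finite atlas. It is holomorphic and $O(|s|)$-close to the identity on a ball $B(a,r_1)$ of fixed radius. There, with $\eta=C|s|^\beta$,
$$|v\circ\Psi_a-v\circ\Phi_s|\leq\eta\,d(\cdot,a)^k,\qquad\Psi_a^*\omega\leq(1+\eta)\omega.$$
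The functions $v^a=v\circ\Psi_a-2\eta\,d(\cdot,a)^k$ are $(1+C\eta)\omega$-psh, and
$$v\circ\Phi_s-3\eta\,d(\cdot,a)^k\leq v^a\leq v\circ\Phi_s-\eta\,d(\cdot,a)^k.$$
On $\{d(\cdot,S)<r_1/4\}$ let $v'$ be the upper semicontinuous regularization of $\sup_av^a$. Since $2^k>3$, the points $a$ with $d(z,a)\geq r_1/2$ do not contribute to the supremum at $z$. Hence $v'$ is $(1+C\eta)\omega$-psh, and
\begin{equation}\label{contact}
|v'-v\circ\Phi_s|\leq3\eta\,d(\cdot,S)^k.
\end{equation}
In particular $|v'-v|\leq C\eta$. Let $\chi$ be a smooth function equal to $-2$ near $S$ and to $2$ where $d(\cdot,S)\geq r_1/8$. Then $\max(v',v+C\eta\chi)$ extends to an $\omega'$-psh function $v_s$ on $X$, equal to $v'$ near $S$.

It remains to estimate $\nu'=(\omega'+dd^cv_s)^n$. Let $a\in S$, let $r$ be small, and let $\xi\geq0$ be supported in $B(a,r)$, with $|\nabla^j\xi|\leq Cr^{-j}$ for $j\leq2$. By \eqref{contact}, $|v_s-v\circ\Psi_a|\leq Cr^k$ on $B(a,r)$. Integration by parts and the Chern-Levine-Nirenberg inequalities give
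$$\int\xi\,d\nu'\geq\int\xi\,\big(\omega'+dd^c(v\circ\Psi_a)\big)^n-Cr^{k-2}\geq\int\xi\,d\Psi_a^*\nu-Cr^{2n}\geq\int\xi\,d\Phi_s^*\nu-Cr^{2n}.$$
In the last step we used that $\Psi_a$ and $\Phi_s$ differ by $O(r^{N+1})$ on $B(a,2r)$. Choose $O(r^{-n})$ such functions whose sum is at most $1$ and equals $1$ on $S$. Multiply them by a fixed smooth nonnegative function, add the inequalities and let $r\to0$. This gives $\nu'\geq\Phi_s^*\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Fix a small $\delta>0$. Let $\mathcal K$ be the set of those $g\in\mathcal C(S)$ which are restrictions of bounded $\omega$-psh functions $v$ with $\MA(v)\geq(1-\delta)\mu$. It is convex by (F2). By Lemma \ref{env}(ii) and uniform approximation $P_Sg$ is continuous, and by (F1) we can always take $v=P_Sg$. Hence $\mathcal K$ is closed under uniform convergence.

{\it Step 1.} We show that $\mathcal K$ contains a smooth function. The potential $\vp$ of $\mu$ is $\beta$-H\"older for some $\beta>0$ \cite{Vu18}. Apply Lemma \ref{transport} to it for $|s|\leq\sigma$, using the same form $\omega'=(1+\eta)\omega$, $\eta=C\sigma^\beta$, for all these $s$. If $\sigma$ is small, then $(1+\eta)^{-n}\Phi_s^*\mu\geq(1-\delta)\mu$, so $(1+\eta)^{-1}\vp\circ\Phi_s\in\mathcal K$. If $\varrho$ is a smooth probability density supported in $\{|s|<\sigma\}$, then
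$$g_0=(1+\eta)^{-1}\int\vp\circ\Phi_s\,\varrho(s)\,ds$$
also belongs to $\mathcal K$. It is smooth on $S$, because the maps $s\mapsto\Phi_s(a)$ are submersions into $S$.

Put $g=(1-\delta)g_0$, $w=(1-\delta)P_Sg_0$ and $V=P_Sg$. By Lemma \ref{env}(ii), $V$ is Lipschitz and $\mu_1=\MA(V)$ is carried by $S$. We have $w\leq V$, with equality on $S$, so (F1) gives
$$\mu_1\geq(1-\delta)^{n+1}\mu.$$

{\it Step 2.} We show that $\mu_1$ has Lipschitz density. Apply Lemma \ref{transport} to $V$ with $\beta=1$. Add to the resulting function a smooth extension of $g-g\circ\Phi_s$ whose $\mathcal C^2$ norm is $O(|s|)$. After enlarging the constant in $\omega'=(1+C|s|)\omega$ we obtain an $\omega'$-psh function $V_s$ with
$$V_s=g\ \text{ on }S,\qquad(\omega'+dd^cV_s)^n\geq\Phi_s^*\mu_1.$$
Since $w$ is $(1-\delta)\omega$-psh, the function $W=(1-t)V_s+tw$ with $t=C|s|/\delta$ satisfies
$$\omega+dd^cW\geq(1-t)(\omega'+dd^cV_s).$$
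As $W=g$ on $S$, we have $W\leq V$, with equality on $S$. By (F1),
$$\mu_1\geq(1-C|s|/\delta)^n\,\Phi_s^*\mu_1.$$
In the charts chosen above the maps $\Phi_s$ include all small translations. So the logarithms of the mollified densities of $\mu_1$ are uniformly Lipschitz. Hence $\mu_1$ has a positive Lipschitz density.

{\it Step 3.} The pair $(S,\mu_1)$ is admissible and has the Lipschitz potential $V$. By Theorem \ref{open} every smooth probability density close to that of $\mu_1$ in $\mathcal C^\alpha$ has Lipschitz potential. If $(1-\delta)^{n+1}>1-\ep$, we can choose such a density strictly larger than that of $(1-\ep)\mu$.
\end{proof}

\begin{remark}\label{forms}
Every smooth positive probability measure on $S$ is the normalized volume of $S$ for some K\"ahler form in the class of $\omega$. Indeed, let $\rho_1,\dots,\rho_l$ be smooth functions vanishing on $S$ whose differentials span its conormal bundle, and let $k>0$ be smooth. For small $\ep$ the form
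$$\omega+\ep\,dd^c\Big(\ep^2+k^2\sum\rho_j^2\Big)^{1/2}$$
is K\"ahler, and along $S$ it equals $\omega+k^2\sum d\rho_j\wedge d^c\rho_j$. The induced volume density has positive derivative in $k$ and tends to infinity with $k$. So $k$ can be chosen to make it a large multiple of the given density. Such a change of $\omega$ changes the potentials by a smooth function only.
\end{remark}

Our last example shows that no purely local argument can give the Lipschitz bound for all admissible pairs. It is built on a Pogorelov type function of the kind used in \cite{Bl99,DD16}.

\begin{example}\label{local}
For $n\geq2$ there is a psh function $u\in\mathcal C(\overline B_2)$ with $(dd^cu)^n=\lambda$ which is not H\"older continuous near the origin with any exponent larger than $1/n$.
\end{example}
\begin{proof}
Write $z=(z_1,z')$ and put
$$u_0=|z_1|^{1/n}(1+|z'|^2),\qquad\rho_1=|z_1|^{1/n-1}y_1,\qquad\rho_k=|z_1|^{1/n}y_k\quad(k\geq2).$$
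These functions are homogeneous of degree $1/n$ under positive dilations of $z_1$, and $u_0$ is strictly psh where $z_1\neq0$. So for large $C$ all $Cu_0\pm\rho_k$ are psh in $B_3\setminus\{z_1=0\}$. The function $v=C_1\sum_k(|\rho_k|+Cu_0)$ is continuous, nonnegative and zero on $\{z_1=0\}$, hence psh in $B_3$. The product of the coefficients of $y_1,\dots,y_n$ in $\rho_1,\dots,\rho_n$ equals $1$, so \eqref{sub} gives $(dd^cv)^n\geq\lambda$ for large $C_1$.

Let $u$ solve $(dd^cu)^n=\lambda$ in $B_2$ with the boundary values of $v$. Then $u\geq v\geq c|z_1|^{1/n}$. On the other hand $u\leq0$ on $\{z_1=0\}$ by the maximum principle on this hyperplane.
\end{proof}

\end{document}
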